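\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\tb}{\mathtt b}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
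\newcommand{\cX}{\mathcal X}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} (#2).}

\title{Almost global existence of nearly circular vortex sheets\\ for all but three stable Weber numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kelvin-Helmholtz equations with surface tension near the circular vortex sheet, which is linearly stable exactly when the Weber number $\beta$ lies in $(0,15)$. Murgante, Roulley and Scrobogna proved almost global existence for almost every $\beta<8+4\sqrt3$. We prove that sufficiently regular solutions of size $\eps$ exist for times $\eps^{-N}$, with $N$ arbitrary, for every $\beta\in(0,15)$ other than $1$ and $8\pm4\sqrt3$. No non-resonance or Diophantine condition is imposed. Under a discrete rotational symmetry the result also covers the purely capillary case $\beta=0$. Outside an explicit set of Hausdorff dimension zero, the solutions moreover stay of size $\eps$ in the norm of the initial datum. The main new ingredient is arithmetic: resonant modes are integral points on a twist of an elliptic curve, and we show that these points leave gaps which the energy cannot cross. The three excluded values are those at which the curve is singular.
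\end{abstract}

{\small\noindent\textit{Keywords:} vortex sheets, almost global existence, resonant normal forms, integral points.}

{\small\tableofcontents}

\section{Presentation of the problem and main results}

The Kelvin-Helmholtz equations describe the interface between two perfect fluids sliding along each other. The velocity jump amplifies short waves and surface tension restores them. When the second effect prevails, the linearized motion is a superposition of oscillations, and one asks for how long the nonlinear motion stays regular. Answers to this question usually discard a null set of parameters in order to avoid resonances. The purpose of this paper is to treat the resonant parameters as well.

We consider two irrotational planar fluids of unit density, with surface tension $\gamma>0$. They are separated by a curve of polar equation $r=\sqrt{1+2\eta(t,x)}$, $x\in\T$, which carries the vorticity density $\tb+\psi_x(t,x)$, with $\tb\in\R$. In the frame rotating at speed $\tb/2$ the equations are, see \cite{MRS},
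\begin{equation}\label{KH}
\left\{\begin{aligned}
\eta_t&=\tfrac{\tb}{2}\eta_x-\tfrac12\mathcal H(\eta)[\psi_x+\tb],\\
\psi_t&=\tfrac{\tb}{2}\psi_x-\tfrac12(\psi_x+\tb)\,\mathcal D(\eta)[\psi_x+\tb]-\gamma\mathcal K(\eta).
\end{aligned}\right.
\end{equation}
Here, with $\mathsf d(x,y)\triangleq\frac12\big(r(x)^2+r(y)^2\big)-r(x)r(y)\cos(x-y)$,
\begin{align*}
\mathcal D(\eta)g&\triangleq\frac1{2\pi}\,\mathrm{p.v.}\!\int_\T\frac{r(x)-r(y)\cos(x-y)}{r(x)\,\mathsf d(x,y)}\,g(y)\,\dd y,
\qquad
\mathcal K(\eta)\triangleq\frac{\eta_{xx}-r^2-3\eta_x^2/r^2}{(r^2+\eta_x^2/r^2)^{3/2}},\\
\mathcal H(\eta)g&\triangleq\eta_x\,\mathcal D(\eta)g+\frac1{2\pi}\,\mathrm{p.v.}\!\int_\T\frac{r(x)r(y)\sin(x-y)}{\mathsf d(x,y)}\,g(y)\,\dd y.
\end{align*}
The function $\eta$ has zero mean and $\psi$ is defined modulo constants. For $m\in\N^*$ we denote by $\cX^s_m$ the space of $\frac{2\pi}{m}$-periodic elements of $H_0^{s+\frac14}(\T;\R)\times\dot H^{s-\frac14}(\T;\R)$, and by $\norm{\cdot}_s$ its norm. The main case is $m=1$, where no symmetry is imposed. We put $\N_m\triangleq m\N^*$.

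The linear frequencies at the circle depend on the Weber number $\beta\triangleq\tb^2/\gamma$ through
\begin{equation}\label{freq}
\omega_n=\sqrt{\tfrac\gamma2\,p_\beta(n)},\qquad p_\beta(n)\triangleq n\,q_\beta(n),\qquad q_\beta(n)\triangleq n^2-\tfrac\beta2 n+\beta-1 .
\end{equation}
The range of linear stability is $\cS_m\triangleq\{\beta\geqslant0:\ q_\beta(n)>0\text{ for all }n\in\N_m\}$, that is,
\[
\cS_1=(0,15),\qquad\cS_2=[0,15),\qquad\cS_m=\Big[0,\tfrac{2(m^2-1)}{m-2}\Big)\quad(m\geqslant3).
\]
The cubic $p_\beta$ has a multiple root exactly when $\beta$ belongs to
\[
\cE\triangleq\{1,\ 8-4\sqrt3,\ 8+4\sqrt3\}.
\]

Vortex sheets with surface tension are locally well-posed \cite{Ambrose,Lannes}. Murgante, Roulley and Scrobogna \cite[Theorem 1.1]{MRS} proved that, for $\beta\in(0,8+4\sqrt3)$ outside a set of measure zero, data of size $\eps$ in $\cX_1^s$ give solutions of size $O(\eps)$ for times $\eps^{-N}$, provided that $s$ is large in terms of $N$. Their exceptional set is not explicit, and the argument discards every resonant value of $\beta$. The situation for periodic gravity-capillary water waves is similar. Almost global existence holds for almost every surface tension \cite{BD,BMM}, whereas the result of \cite{BFF}, valid for all parameters, gives the time $\eps^{-2}$. Our first theorem reduces the exceptional set to three points.

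\begin{theorem}[\textbf{Almost global existence without non-resonance conditions}]\label{thm:all}
Let $m\in\N^*$, $\gamma>0$ and $\tb\in\R$ be such that $\beta\in\cS_m\setminus\cE$. For any $N\in\N^*$, $\sigma\geqslant3$ and $\theta\in(\frac12,1)$ there is $s_0\geqslant\sigma$ such that, for any $s\geqslant s_0$, there are $\eps_0,C>0$ with the following property. If $0<\eps<\eps_0$ and $(\eta_0,\psi_0)\in\cX^s_m$ satisfies $\norm{(\eta_0,\psi_0)}_s\leqslant\eps$, then \eqref{KH} has a unique solution
\[
(\eta,\psi)\in C^0\big([-\eps^{-N},\eps^{-N}];\cX^s_m\big)
\]
with this initial datum, and for $|t|\leqslant\eps^{-N}$
\begin{equation}\label{bounds}
\norm{(\eta,\psi)(t)}_{3/4}\leqslant C\eps,\qquad\norm{(\eta,\psi)(t)}_\sigma\leqslant C\eps^\theta .
\end{equation}
\end{theorem}

A transcendental number $\beta$ is a \emph{$U$-number} in the sense of Mahler if, for some $G$ and every $a>0$, infinitely many $F\in\Z[T]$ of degree at most $G$ satisfy $|F(\beta)|\leqslant\norm F^{-a}$. Here $\norm F$ is the largest modulus of a coefficient. The $U$-numbers form a set of Hausdorff dimension zero, see \cite{Bugeaud}.

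\begin{theorem}[\textbf{Stability without loss of derivatives}]\label{thm:noloss}
Assume that $\beta\in\cS_m\setminus\cE$ is neither rational nor a $U$-number. For any $N\in\N^*$ there is $s_0$ such that, for any $s\geqslant s_0$, the conclusion of Theorem \ref{thm:all} holds with \eqref{bounds} replaced by
\[
\norm{(\eta,\psi)(t)}_s\leqslant C\eps .
\]
\end{theorem}

\begin{proposition}[\textbf{Optimality of the range}]\label{prop:sharp}
If $\beta\notin\cS_m$, the conclusion of Theorem \ref{thm:all} is false for every choice of $N,\sigma,\theta$ and $s$.
\end{proposition}

\begin{remark}\label{rem:main}
Some comments are in order.
\begin{enumerate}
\item Theorem \ref{thm:noloss} contains \cite[Theorem 1.1]{MRS}. It reaches the threshold $15$, as anticipated in \cite[Remark 2.3]{MRS}, and its exceptional set is explicit. It also allows exact resonances. For instance it applies to $\beta=\frac12(21-3\sqrt{13})$, where $\omega_3=\omega_1+\omega_2$.

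\item Theorem \ref{thm:all} applies in addition to Liouville numbers and to rational values such as $\beta=9$, where $\omega_4=2\omega_2$. For $m\geqslant2$ it applies to $\beta=0$, a problem with no parameter to modulate the frequencies; compare \cite[Remark 1.2]{MRS}. For $m=1$ the value $\beta=0$ is excluded because the drop can drift away from the origin.

\item \label{it:sing} The values in $\cE$ are different in nature. Let $m=1$ and $k\geqslant2$. Put $n_k=k^2$ if $\beta=8\pm4\sqrt3$, and $n_k=2k^2+2k+1$ if $\beta=1$. Then $\omega_{n_k}$ is a cubic polynomial in $k$, so that
\[
\omega_{n_{k+4}}=4\omega_{n_{k+3}}-6\omega_{n_{k+2}}+4\omega_{n_{k+1}}-\omega_{n_k},
\]
and the wave numbers $n_k$ satisfy the same relation. This is an infinite chain of momentum-preserving resonances, each of which produces a new mode from lower ones.

\item Two questions remain open. We do not know whether Theorem \ref{thm:all} holds for $\beta\in\cE$. We also do not know whether Theorem \ref{thm:noloss} holds for rational numbers and $U$-numbers.
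\end{enumerate}
\end{remark}

\paragraph{Ideas of the proof}
We cut the frequencies at a small negative power of $\eps$, as is customary in normal form theory \cite{BG}. The high modes are controlled by the paradifferential reduction of \cite{MRS}, which requires no non-resonance condition. For the low modes we use a finite-dimensional Birkhoff normal form of the original Hamiltonian. The two arguments are run in different coordinates, so that no symplectic correction is needed. The idea of obtaining existence from a bound in a norm weaker than that of the datum comes from \cite{BFG,BBGI}, where it is applied to non-resonant semilinear equations.

The normal form may contain many resonant terms, and we do not try to list them. For each large $X$ we construct a \emph{barrier}. This is a set of modes, containing $[1,X]$ and contained in $[1,X^\kappa]$, such that no resonance creates outside modes from inside modes alone. The mass outside a barrier then varies only through terms which are at least cubic in the outside modes. These terms are negligible for regular data. It is essential that $\kappa$ does not depend on $X$.

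To find barriers we first show that all the very small divisors at a given scale vanish at a single algebraic number $\alpha$ near $\beta$. Exact resonances at $\alpha$ split into clusters, each made of integral points on one twist $dy^2=p_\alpha(n)$. It suffices to find a gap of large constant ratio in each cluster. Suppose that $\alpha$ has degree at most two. A cluster occupying $L$ separated scales gives $2^L$ distinct subset sums in a Mordell-Weil group of rank $O(\log X/\log\log X)$. Counting lattice points then forces $L=O(\log X)$, which is the bound we need. In higher degree we use the conjugates of $\alpha$ and an interpolation determinant in the spirit of Bombieri and Pila \cite{BP}.

For Theorem \ref{thm:noloss} we show that the clusters of an irrational $\beta$ have bounded cardinality, by Siegel's reduction to the unit equation. We then build an equivalent Sobolev norm which all resonances conserve. The link between capillary drops and integral points on elliptic curves was pointed out by Shao \cite{Shao}; see also \cite{BJL}. Counting in the Mordell-Weil lattice is a classical tool for integral points, see for instance \cite{HV}.

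\paragraph{Structure of the manuscript}
Section \ref{sec:ham} sets up the Hamiltonian framework and proves Proposition \ref{prop:sharp}. Section \ref{sec:arith} contains the arithmetic. Section \ref{sec:high} states what we import from \cite{MRS} and deduces the high frequency estimate. The two theorems are proved in Section \ref{sec:BNF}.

\section{Hamiltonian structure and linearization}\label{sec:ham}

By \cite[Proposition 2.1]{MRS}, system \eqref{KH} has the form $\eta_t=-\nabla_\psi H$, $\psi_t=\nabla_\eta H$, where $H$ is translation invariant and reversible. We normalize $H(0)=0$. By reversibility it is enough to consider $t\geqslant0$.

We use the local Cauchy theory in the following standard form, see \cite{Ambrose,Lannes} and \cite[Remark 7.11]{MRS}. For $s$ large, a datum in $\cX_1^s$ which is small in a fixed lower norm generates a unique solution, continuous with values in $\cX_1^s$. This solution can be continued as long as the lower norm stays small and the norm in $\cX^s_1$ stays bounded. By uniqueness, the spaces $\cX_m^s$ are invariant.

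\begin{lemma}\label{lem:analytic}
The vector field of \eqref{KH} extends to a bounded holomorphic map from a ball around $0$ in the complexification of $\cX_1^3$ to the complexification of $\cX_1^{-1}$. The Hamiltonian $H$ is bounded and holomorphic on the same ball.
\end{lemma}

\begin{proof}
We have $\cX^3_1\subset C^2\times C^2$, and $\mathcal K$ is holomorphic near $0$ from $C^2$ to $C^0$. In the integrals put $y=x-z$, with $|z|\leqslant\pi$, and $\Delta_zr\triangleq(r(x)-r(y))/(2\sin\frac z2)$. Then
\[
\mathsf d=2\sin^2\tfrac z2\,\big((\Delta_zr)^2+r(x)r(y)\big),\qquad
r(x)-r(y)\cos z=2\sin\tfrac z2\,\big(\Delta_zr+r(y)\sin\tfrac z2\big).
\]
Let $\mathcal A$ be the Banach algebra of functions of $(x,z)$ which are continuous together with their $z$-derivative. The map $r\mapsto\Delta_zr$ is bounded from $C^2$ to $\mathcal A$. Hence each integrand has the form $f(x,z)/\sin\frac z2$, where $f\in\mathcal A$ depends holomorphically on small $(\eta,\psi)\in C^2\times C^2$. The principal value integral of $f/\sin\frac z2$ is a bounded linear map from $\mathcal A$ to $C^0$. This proves the first claim. The second follows by integrating $\nabla H$ along rays.
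\end{proof}

The linearization of \eqref{KH} at the origin is, see \cite[Section 2.2]{MRS},
\begin{equation}\label{lin}
\eta_t=-\tfrac12|D|\psi,\qquad\psi_t=\gamma\,q_\beta(|D|)\eta .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose $n\in\N_m$ with $q_\beta(n)\leqslant0$. Take the datum $(0,a\eps\cos nx)$, with $a>0$ such that its norm is $\eps$. Suppose that \eqref{bounds} holds. By Lemma \ref{lem:analytic}, the $n$-th Fourier coefficients of $\eps^{-1}(\eta,\psi)$ solve \eqref{lin} up to an error $O(\eps^{2\theta-1})$. As $\eps\to0$ they therefore converge, at each fixed time, to the solution of \eqref{lin}. For that solution $|\eta_n(t)|\geqslant ant/4$. For large $t$ this contradicts the first bound in \eqref{bounds}.
\end{proof}

From now on $m$, $\gamma$ and $\beta\in\cS_m\setminus\cE$ are fixed, and all constants may depend on them. We use the complex coordinate
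\[
u\triangleq\tfrac1{\sqrt2}\big(\mathsf a(D)^{-1}\eta+\ii\,\mathsf a(D)\psi\big)=\sum_{|j|\in\N_m}u_je^{\ii jx},\qquad\mathsf a(j)\triangleq\sqrt{|j|/(2\omega_{|j|})}.
\]
The norm $\norm u_s^2\triangleq\sum|j|^{2s}|u_j|^2$ of $\dot H^s(\T;\C)$ is equivalent to that of $(\eta,\psi)$ in $\cX^s_m$. The system becomes
\begin{equation}\label{complex}
\dot u=V_H(u),\qquad(V_H)_j\triangleq\ii\,\partial_{\bar u_j}H,\qquad H=H_2+O(\norm u_3^3),\qquad H_2\triangleq\sum\omega_{|j|}|u_j|^2 .
\end{equation}
We write $u_j^+=u_j$, $u_j^-=\bar u_j$ and $\{F,G\}\triangleq\dd F[V_G]$. For a real sequence $w=(w_n)$ put $I_w\triangleq\sum w_{|j|}|u_j|^2$. Then
\begin{equation}\label{bracket}
\{u_{j_1}^{\varsigma_1}\cdots u_{j_d}^{\varsigma_d},I_w\}=\ii\,\big(\varsigma_1w_{|j_1|}+\dots+\varsigma_dw_{|j_d|}\big)\,u_{j_1}^{\varsigma_1}\cdots u_{j_d}^{\varsigma_d}.
\end{equation}
Finally, $\Pi_Y$ is the projection on the modes $|j|\leqslant Y$, and $\Pi_Y^\perp\triangleq\mathrm{Id}-\Pi_Y$.

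\section{Arithmetic of the resonances}\label{sec:arith}

Fix a closed disc $\D\subset\C\setminus\cE$ centered at $\beta$, so small that $\operatorname{Re}p_\alpha(n)\gtrsim n^3$ for all $\alpha\in\D$ and $n\in\N_m$. Let $\lambda_n(\alpha)$ be the principal square root of $p_\alpha(n)$. We abbreviate $\lambda_n\triangleq\lambda_n(\beta)$, so that $\omega_n=\sqrt{\gamma/2}\,\lambda_n$. On $\D$ we have
\begin{equation}\label{size}
n^{3/2}\lesssim\operatorname{Re}\lambda_n(\alpha)\leqslant|\lambda_n(\alpha)|\lesssim n^{3/2},\qquad|\partial_\alpha\lambda_n(\alpha)|\lesssim n^{1/2}.
\end{equation}
Throughout the section $M\geqslant3$ is a fixed integer. For $Y\geqslant2$, let $\cI(Y)$ be the set of non-zero $c\in\Z^{\N_m}$ supported in $[1,Y]$ with $|c|\triangleq\sum|c_n|\leqslant M$. We prove the following two statements, one for each main theorem.

\begin{proposition}[Barriers]\label{prop:barrier}
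There is $\kappa\geqslant1$ such that, for every large enough $X$, there is a set $\cL_X$ with
\[
\N_m\cap[1,X]\subset\cL_X\subset\N_m\cap[1,X^\kappa]
\]
and the following property. If $a\geqslant1$, $b\geqslant0$, $a+b\leqslant M$, $k_1,\dots,k_a\in\N_m\setminus\cL_X$ and $n_1,\dots,n_b\in\cL_X$, then for every choice of signs
\begin{equation}\label{barrier}
\big|\lambda_{k_1}+\dots+\lambda_{k_a}\pm\lambda_{n_1}\pm\dots\pm\lambda_{n_b}\big|\geqslant X^{-\kappa}.
\end{equation}
\end{proposition}

\begin{proposition}[Conserved weights]\label{prop:weights}
Assume that $\beta$ is neither rational nor a $U$-number.
\begin{enumerate}
\item[(i)] There is $\tau>0$ such that, for all $Y\geqslant2$ and $c\in\cI(Y)$, either $c\cdot\lambda=0$ or $|c\cdot\lambda|\geqslant Y^{-\tau}$.
\item[(ii)] For every $s\geqslant0$ there is $C_s$ such that, for every $Y\geqslant1$, there is a sequence $w$ with
\[
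C_s^{-1}\min(n,Y)^{2s}\leqslant w_n\leqslant C_s\min(n,Y)^{2s},\qquad n\in\N_m,
\]
which satisfies $c\cdot w=0$ for all $c\in\Z^{\N_m}$ with $|c|\leqslant M$ and $c\cdot\lambda=0$.
\end{enumerate}
\end{proposition}

By item \ref{it:sing} of Remark \ref{rem:main}, Proposition \ref{prop:barrier} is false for $\beta\in\cE$, $m=1$ and $M\geqslant16$.

We denote by $h$ the absolute logarithmic Weil height, and we use its elementary properties freely \cite[Chapter 1]{BGu}. In particular, a non-zero algebraic number $\xi$ of degree at most $G$ satisfies Liouville's inequality $|\xi|\geqslant e^{-Gh(\xi)}$. We also use that square roots of elements of a field $K$ of characteristic zero, taken in distinct classes of $K^*/K^{*2}$, are linearly independent over $K$.

\begin{definition}[Clusters]
Let $\alpha\in\D$. An \emph{$\alpha$-cluster} is an equivalence class of $\N_m$ for the relation $\lambda_n(\alpha)/\lambda_{n'}(\alpha)\in\Q(\alpha)$.
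\end{definition}

By the linear independence just recalled, for finitely supported $c\in\Z^{\N_m}$,
\begin{equation}\label{split}
c\cdot\lambda(\alpha)=0\quad\Longrightarrow\quad\sum_{n\in\cC}c_n\lambda_n(\alpha)=0\ \text{ for every $\alpha$-cluster }\cC .
\end{equation}

\subsection{From small divisors to exact resonances}

For $c\in\cI(Y)$ define
\[
F_c(T)\triangleq\prod_{\pm}\ \sum_{n\in\operatorname{supp}c}\pm\,2c_n\sqrt{p_T(n)},
\]
the product being over all choices of signs. It is a polynomial in $\Z[T]$ of degree at most $2^M$, and
\begin{equation}\label{Fc}
\norm{F_c}\leqslant Y^C,\qquad|F_c(\beta)|\leqslant Y^C\,|c\cdot\lambda| .
\end{equation}

\begin{lemma}\label{lem:rigid}
There are $C_1,\tau_1\geqslant1$ such that the following holds.
\begin{enumerate}
\item[(i)] If $c\in\cI(Y)$ then $F_c\neq0$. Its roots, and in particular the zeros of $c\cdot\lambda(\cdot)$ in $\D$, have degree at most $2^M$ and height at most $C_1\log Y$.
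\item[(ii)] For every large $Y$ there is $\alpha\in\D$ such that $c\cdot\lambda(\alpha)=0$ for all $c\in\cI(Y)$ with $|c\cdot\lambda|<Y^{-\tau_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $p_T(2)=6$. For $n\neq2$, the polynomial $p_T(n)$ has degree one in $T$, with root $2(n+2)+6/(n-2)$. Two distinct $n,n'$ give the same root only if $(n-2)(n'-2)=3$, that is, if $\{n,n'\}=\{3,5\}$. Moreover $p_T(5)=5p_T(3)$, as noticed in \cite{MRS}. Thus the $p_T(n)$ lie in distinct square classes of $\Q(T)$, and no factor of $F_c$ vanishes identically. The bound on the height follows from \eqref{Fc}.

(ii) Let $c$ be as in the statement. For $\tau_1$ large, \eqref{Fc} gives $|F_c(\beta)|\leqslant Y^{C-\tau_1}<1$. Since $F_c$ is a non-zero integer polynomial, it has a root $\alpha_c$ with
\[
|\alpha_c-\beta|\leqslant Y^{-\tau'},\qquad\tau'\triangleq2^{-M}(\tau_1-C).
\]
For $Y$ large, $\alpha_c\in\D$. Let $c'$ be another such vector. The numbers $\alpha_c-\alpha_{c'}$ and $c\cdot\lambda(\alpha_c)$ have bounded degree and height $O(\log Y)$, with constants independent of $\tau_1$. By \eqref{size} their moduli are $O(Y^{1/2-\tau'})$. If $\tau_1$ is large enough, Liouville's inequality forces both numbers to vanish.
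\end{proof}

\subsection{Gaps in the clusters}

\begin{lemma}\label{lem:gap}
Let $G,A\geqslant1$ and $R\geqslant16$. There is $\kappa_0\geqslant1$ such that the following holds for all large $X$. Let $\alpha\in\D$ be algebraic of degree at most $G$, with $h(\alpha)\leqslant A\log X$. Let $\cC$ be an $\alpha$-cluster containing some $n_0\leqslant X$. Then there is $Y_\cC\in[X,X^{\kappa_0}]$ such that $\cC\cap(Y_\cC,RY_\cC]=\varnothing$.
\end{lemma}

\begin{proof}
Put $K=\Q(\alpha)$. The constants $C$ below depend only on $G$, $A$ and $\D$. In Steps 1 to 3 we assume $[K:\Q]\leqslant2$.

Write $q_\alpha(x)=(x-e_1)(x-e_2)$. Since $\alpha\notin\cE$, the numbers $0,e_1,e_2$ are distinct. Consider the elliptic curve and the field
\[
E:\ y^2=x(x-e_1)(x-e_2),\qquad F\triangleq K\big(e_1-e_2,\lambda_{n_0}(\alpha)\big).
\]
The field $F$ contains $e_1,e_2$, and it is obtained from $\Q$ by at most three successive quadratic extensions. For every $n\in\cC$, the points $(n,\pm\lambda_n(\alpha))$ belong to $E(F)$.

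\step{1}{The rank}
Let $S$ be the set of rational primes which ramify in $K$, or lie below a prime of $F$ at which one of $2$, $e_1$, $e_2$, $e_1-e_2$, $p_\alpha(n_0)$ is not a unit. These numbers have height at most $C\log X$, and the discriminant of $K$ has modulus at most $X^C$. Hence $|S|!\leqslant\prod_{\ell\in S}\ell\leqslant X^C$, and so $|S|\leqslant C\log X/\log\log X$. The extension $F/\Q$ is unramified outside $S$.

For a number field $F_0$, let $F_0(S,2)\subset F_0^*/F_0^{*2}$ be the $\mathbb F_2$-space of classes with even valuation at all primes not above $S$. Then $\dim\Q(S,2)=|S|+1$. Let $F_1/F_0$ be a quadratic extension, unramified outside $S$. The norm $\mathrm N$ maps $F_1(S,2)$ to $F_0(S,2)$. If the class of $\xi$ is in its kernel, say $\mathrm N\xi=y^2$, then Hilbert's Theorem 90 gives $\xi/y=z^2/\mathrm Nz$ with $z\in F_1^*$. So $\xi$ has the class of $y/\mathrm Nz\in F_0^*$. The latter defines an element of $F_0(S,2)$, because the extension is unramified outside $S$. Therefore $\dim F_1(S,2)\leqslant2\dim F_0(S,2)$, and $\dim F(S,2)\leqslant8(|S|+1)$.

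The curve $E$ has its $2$-torsion defined over $F$, and it has good reduction outside $S$. By complete $2$-descent \cite[Proposition X.1.4]{Silverman}, the group $E(F)/2E(F)$ embeds in $F(S,2)^2$. Thus
\begin{equation}\label{rank}
\mathsf r\triangleq\operatorname{rank}E(F)\leqslant C\,\frac{\log X}{\log\log X}\cdot
\end{equation}

\step{2}{Points of small height}
The canonical height $\hat h$ is a positive definite quadratic form on $E(F)\otimes\R$, see \cite[Section VIII.9]{Silverman}. The difference $|\hat h(P)-\frac12h(x(P))|$ is at most an absolute constant times $1+h(e_1)+h(e_2)$, see \cite{Zimmer}. It is therefore at most $C\log X$. If $P\neq O$ and $\hat h(P)\leqslant1$, then $x(P)$ is a root of a non-zero integer polynomial of degree at most $8$ with coefficients bounded by $X^C$. So at most $X^C$ points of $E(F)$ satisfy $\hat h\leqslant1$.

A ball of radius $T$ in $\R^{\mathsf r}$ is covered by $(1+4T)^{\mathsf r}$ balls of radius $\frac12$. Two points in the same small ball differ by a point with $\hat h\leqslant1$. Taking $T=(\log X)^2$ and using \eqref{rank}, we obtain a constant $C_2\geqslant1$ such that
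\begin{equation}\label{count}
\#\{P\in E(F):\ \hat h(P)\leqslant(\log X)^4\}\leqslant X^C\big(1+4(\log X)^2\big)^{\mathsf r}\leqslant X^{C_2}.
\end{equation}

\step{3}{Subset sums}
Let $L=\lceil2C_2\log X\rceil$, so that $2^L>X^{C_2}$. Suppose that each interval $(XR^{2i},XR^{2i+1}]$, $1\leqslant i\leqslant L$, contains some $n_i\in\cC$.

Identify $E(\C)$ with $\C/\Gamma$ by integrating $\dd x/(2y)$. The period lattice $\Gamma$ varies continuously with $\alpha\in\D$, so its non-zero elements have modulus at least $1/C$. One of the two points with abscissa $n_i$, call it $P_i$, corresponds to
\[
z_i=\int_{n_i}^{\infty}\frac{\dd x}{2\sqrt{p_\alpha(x)}}=n_i^{-1/2}\big(1+O(X^{-1})\big).
\]
Since $n_{i+1}\geqslant16n_i$, we have $|z_{i+1}|\leqslant|z_i|/3$. A non-trivial combination of the $z_i$ with coefficients in $\{0,\pm1\}$ is then non-zero and has modulus at most $2X^{-1/2}$. It cannot belong to $\Gamma$. Hence the $2^L$ subset sums of $P_1,\dots,P_L$ are distinct.

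On the other hand $\hat h(P_i)\leqslant C\log R\log X$. By the triangle inequality for $\hat h^{1/2}$, each subset sum has canonical height at most $CL^2\log R\log X$. This is less than $(\log X)^4$ for $X$ large, which contradicts \eqref{count}. So one of the intervals misses $\cC$. The lemma follows in this case with $\kappa_0=2+4C_2\log R$.

\step{4}{Degree at least three}
Let $\iota_1,\dots,\iota_g$ be the embeddings of $K$ in $\C$, with $3\leqslant g\leqslant G$. Put $\alpha_i=\iota_i\alpha$ and $q_i=q_{\alpha_i}$. We have $|\alpha_i|\leqslant X^C$, and $D\alpha/2$ is an algebraic integer for some positive integer $D\leqslant X^C$. The functions
\[
\phi_i(t)\triangleq\big(1-\tfrac{\alpha_i}2t+(\alpha_i-1)t^2\big)^{1/2},\qquad\phi_i(0)=1,
\]
are holomorphic and bounded by $2$ on a disc $|t|\leqslant X^{-C}$. For $1/n$ in this disc set $f_{ij}(n)\triangleq n^2\phi_i(1/n)\phi_j(1/n)$. Then $f_{ij}^2=q_iq_j$, so $Df_{ij}(n)$ is an algebraic integer.

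Let $Z=X^{C_3}$, with $C_3$ large, and let $R'=R^{2^{G+3}+1}$. We shall show that $\cC\cap[Z,R'Z]$ has at most $2^{G+3}$ elements. One of the intervals $(ZR^i,ZR^{i+1}]$, $0\leqslant i\leqslant2^{G+3}$, then misses $\cC$, and we may take $\kappa_0=C_3+1$.

Put $d=p_\alpha(n_0)$ and fix square roots $\sqrt{\iota_id}$. For $n\in\cC\cap[Z,R'Z]$ write $p_\alpha(n)=dy_n^2$ with $y_n\in K$. There are signs $\varsigma_i(n)$ such that
\[
n^{3/2}\phi_i(1/n)=\varsigma_i(n)\sqrt{\iota_id}\ \iota_i(y_n).
\]
Let $\cC'$ be the set of those $n$ with a given sign vector $(\varsigma_i)$. It suffices to prove $|\cC'|\leqslant8$. On $\cC'$ we have
\begin{equation}\label{fij}
f_{ij}(n)=\varsigma_i\varsigma_j\sqrt{\iota_id}\sqrt{\iota_jd}\ \iota_i(y_n)\iota_j(y_n)/n .
\end{equation}
Given $n_1,\dots,n_6\in\cC'$ and distinct $i,j,k$, consider
\[
\Delta_{ijk}\triangleq\det\big(1,\ n_a,\ n_a^2,\ f_{ij}(n_a),\ f_{ik}(n_a),\ f_{jk}(n_a)\big)_{1\leqslant a\leqslant6}.
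\]
Divide row $a$ by $n_a^2$. The determinant becomes an alternating holomorphic function of the six variables $t_a=1/n_a$, bounded by an absolute constant for $|t_a|\leqslant X^{-C}$. Such a function vanishes to order at least $15$ at the origin. The Schwarz lemma gives
\[
|D^3\Delta_{ijk}|\leqslant X^C(R'Z)^{12}Z^{-15}<1,
\]
if $C_3$ and then $X$ are large.

By \eqref{fij}, an automorphism of $\overline\Q$ sends $f_{ij}(n)$ to $\pm f_{i'j'}(n)$, where $i\mapsto i'$ is the induced permutation of the embeddings. The sign does not depend on $n\in\cC'$. All conjugates of the algebraic integer $D^3\Delta_{123}$ are thus of the form $\pm D^3\Delta_{ijk}$, and have modulus less than one. Hence $\Delta_{123}=0$.

Since this holds for any six elements of $\cC'$, some non-trivial linear combination of $1$, $x$, $x^2$, $f_{12}$, $f_{13}$, $f_{23}$ vanishes on $\cC'$. The polynomials $q_i$ have simple roots, as $\alpha_i\notin\cE$. They are pairwise coprime, because
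\begin{equation}\label{coprime}
q_\alpha(x)-q_{\alpha'}(x)=\tfrac12(\alpha'-\alpha)(x-2),\qquad q_\alpha(2)=3 .
\end{equation}
So $1,f_{12},f_{13},f_{23}$ form a basis of a biquadratic extension of $\C(x)$. The norm of our combination down to $\C(x)$ is then a non-zero polynomial of degree at most $8$. It vanishes on $\cC'$, whence $|\cC'|\leqslant8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
By \eqref{size} we can fix $R\geqslant16$ such that, for all $\alpha\in\D$, $Y\geqslant1$ and $a+b\leqslant M$,
\begin{equation}\label{dominate}
\max_ik_i>RY,\quad\max_in_i\leqslant Y\quad\Longrightarrow\quad\operatorname{Re}\Big(\sum_{i\leqslant a}\lambda_{k_i}(\alpha)+\sum_{i\leqslant b}\pm\lambda_{n_i}(\alpha)\Big)\geqslant1 .
\end{equation}
Let $\kappa_0$ be given by Lemma \ref{lem:gap} with $G=2^M$ and $A=2C_1$. Put $Y_1=X^{\kappa_0+1}$ and $\kappa=(\kappa_0+1)\tau_1$, and assume $X\geqslant R$. Call $c\in\cI(Y_1)$ \emph{small} if $|c\cdot\lambda|<Y_1^{-\tau_1}=X^{-\kappa}$. The sum in \eqref{barrier} equals $c\cdot\lambda$ with $|c|\leqslant M$ and $c_{k_1}>0$.

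Suppose first that no element of $\cI(X^2)$ is small, and take $\cL_X=\N_m\cap[1,X]$. If some $k_i>RX$, then \eqref{barrier} follows from \eqref{dominate}. Otherwise $c\in\cI(X^2)$, so $c$ is not small.

Suppose now that some element of $\cI(X^2)$ is small. By Lemma \ref{lem:rigid}(ii) there is $\alpha\in\D$ with $c\cdot\lambda(\alpha)=0$ for all small $c$. By Lemma \ref{lem:rigid}(i), $\alpha$ has degree at most $2^M$ and $h(\alpha)\leqslant2C_1\log X$. Using Lemma \ref{lem:gap}, define
\[
\cL_X\triangleq\bigcup_{\cC}\ \cC\cap[1,Y_\cC],
\]
the union being over the $\alpha$-clusters which meet $[1,X]$. If some $k_i>RX^{\kappa_0}$, then \eqref{barrier} follows from \eqref{dominate}. Otherwise $c\in\cI(Y_1)$. Assume that $c$ is small, and let $\cC$ be the cluster of $k_1$. By \eqref{split}, $\sum_{n\in\cC}c_n\lambda_n(\alpha)=0$. We show that this sum has positive real part, which is a contradiction. If $\cC$ misses $[1,X]$, it contains none of the $n_i$, and we use \eqref{size}. If $\cC$ meets $[1,X]$, then $k_1>RY_\cC$ while all $n_i\in\cC$ are at most $Y_\cC$, and we use \eqref{dominate}.
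\end{proof}

\subsection{Clusters of bounded size and conserved weights}

\begin{lemma}\label{lem:bounded}
If $\beta$ is algebraic and irrational, the cardinalities of the $\beta$-clusters are bounded.
\end{lemma}

\begin{proof}
Let $K=\Q(\beta)$, let $\beta'\neq\beta$ be a conjugate of $\beta$, and write $q_\beta(x)=(x-e_1)(x-e_2)$. Fix a finite set $S$ of rational primes, containing $2$, $3$ and those ramified in $K$, such that $e_1$, $e_2$, $e_1-e_2$ and $\beta-\beta'$ are $S$-units.

\step{1}{The cluster determines the square class of $n$ outside $S$}
Let $\ell\notin S$ be a prime. We claim that $v_\ell(n)$ is odd if and only if $v_{\mathfrak l}(p_\beta(n))$ is odd for every prime $\mathfrak l$ of $K$ above $\ell$.

If $\ell\mid n$, then $q_\beta(n)\equiv e_1e_2$ is a unit at each $\mathfrak l$, so $v_{\mathfrak l}(p_\beta(n))=v_\ell(n)$. Suppose that $\ell\nmid n$ and that every $\mathfrak l$ divides $p_\beta(n)$. Then $\ell$ divides $q_\beta(n)$, and by conjugation it divides $q_{\beta'}(n)$. By \eqref{coprime}, $\ell$ divides $n-2$, and then $3$. This is impossible, and the claim follows.

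Thus, if $n$ and $n_0$ are in the same cluster $\cC$, then $v_\ell(n/n_0)$ is even for all $\ell\notin S$.

\step{2}{The unit equation}
Fix $n_0\in\cC$. Let $F$ be generated over $K$ by $e_1$, $\sqrt{n_0}$, $\lambda_{n_0}$ and the numbers $\sqrt\ell$, $\ell\in S$. Let $F'$ be generated over $F$ by the square roots of all the $S$-units of $F$. By Dirichlet's unit theorem, $[F':\Q]$ is bounded independently of $\cC$.

For $n\in\cC$ choose $x_0=\sqrt n$ and $x_i=\sqrt{n-e_i}$, $i=1,2$. The numbers $x_i\pm x_j$, $i\neq j$, are $S$-integers dividing $x_i^2-x_j^2$, so they are $S$-units. By Step 1, $x_0\in F$. Also $x_0x_1x_2=\pm\lambda_n\in F$. Hence $(x_1+x_2)^2$ is an $S$-unit of $F$, and $x_1+x_2\in F'$. Since $x_1^2-x_2^2\in F$, we get $x_1,x_2\in F'$. Siegel's identity
\[
\frac{x_0-x_1}{x_0-x_2}+\frac{x_1-x_2}{x_0-x_2}=1
\]
now gives a solution of $\xi+\xi'=1$ in $S$-units of $F'$. By Evertse's theorem \cite{Evertse}, this equation has at most $3\cdot7^{[F':\Q]+2s'}$ solutions, where $s'$ is the number of places of $F'$ which are infinite or lie above $S$. This bound is uniform in $\cC$.

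Finally, each value of $\xi$ comes from at most four integers $n$. Indeed, the product over all signs of $\pm(1-\xi)x_0\pm x_1\pm\xi x_2$ is a polynomial in $n$ of degree at most four. It is non-zero, because $x_0,x_1,x_2$ are linearly independent as functions of $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Let $\beta$ be transcendental and not a $U$-number. By Lemma \ref{lem:rigid}(i), $F_c(\beta)\neq0$, and then $|F_c(\beta)|\geqslant Y^{-C}$ for all $c\in\cI(Y)$. By \eqref{Fc}, $|c\cdot\lambda|\geqslant Y^{-\tau}$. There are no non-trivial resonances, and we take $w_n=\min(n,Y)^{2s}$.

Let now $\beta$ be algebraic. Then (i) is Liouville's inequality. By \eqref{split} it suffices to construct $w$ on each cluster $\cC$, with uniform constants. Consider the polyhedral cone
\[
\big\{w\in[0,\infty)^{\cC}:\ c\cdot w=0\text{ for all }c\in\Z^{\cC}\text{ with }|c|\leqslant M,\ c\cdot\lambda=0\big\}.
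\]
By Lemma \ref{lem:bounded}, only finitely many cones occur, up to a relabeling of the coordinates. So there is $C$, independent of $\cC$, such that the cone has at most $C$ generators $g^a$, whose non-zero entries lie in $[1,C]$.

The restriction of $\lambda$ to $\cC$ belongs to the cone. Write it as $\sum_at_ag^a$ with $t_a\geqslant0$. For $n\in\cC$ we then have $\max\{t_a:g^a_n\neq0\}\asymp\lambda_n\asymp n^{3/2}$. The vector
\[
w\triangleq\sum_a\min\big(t_a^{2/3},Y\big)^{2s}g^a
\]
belongs to the cone and satisfies $w_n\asymp\min(n,Y)^{2s}$.
\end{proof}

\section{Control of the high frequencies}\label{sec:high}

In this section we reduce the estimate of a Sobolev norm to that of its low frequency part.

\begin{proposition}\label{prop:high}
Let $N'\in\N^*$ and $\varrho\geqslant0$. There is $\sigma_0\geqslant3$ such that, for any $s\geqslant\sigma_0$, there are $\epsilon_s,C_s>0$ with the following property. Let $u\in C^0([0,T];\dot H^s)$ solve \eqref{complex}, with $\sup_t\norm{u(t)}_{\sigma_0}\leqslant\epsilon_s$. Then, for $t\in[0,T]$ and $Y\geqslant1$,
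\begin{align}
\norm{u(t)}_s&\leqslant C_se^{C_st}\norm{u(0)}_s,\label{rough}\\
\norm{u(t)}_s&\leqslant C_s\Big(\norm{u(0)}_s+\norm{\Pi_Yu(t)}_s+\int_0^t\big(Y^{-\varrho}+\norm{u(t')}_s^{N'}\big)\norm{u(t')}_s\,\dd t'\Big).\label{high}
\end{align}
\end{proposition}

The proof rests on the reduction to constant coefficients of Murgante, Roulley and Scrobogna, which follows the scheme of \cite{BD,BMM}. We only need the following consequence of it.

\begin{theorem}[{\cite[Proposition 6.1 and Lemma 7.12]{MRS}}]\label{thm:MRS}
The constants $\sigma_0,\epsilon_s,C_s$ can be chosen so that, for any $u$ as in Proposition \ref{prop:high}, there are invertible real-linear operators $B(t)$ with the following properties. The norms of $B(t)^{\pm1}$ on $\dot H^s$ and on $\dot H^{s-1}$ are at most $C_s$, and $W=Bu$ solves
\begin{equation}\label{W}
\dot W_j=\ii\mu_j(t)W_j+f_j(t),\qquad|\operatorname{Im}\mu_j(t)|\leqslant C_s\norm{u(t)}_{\sigma_0}^{N'},\qquad\norm{f(t)}_{s+\varrho}\leqslant C_s\norm{u(t)}_s .
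\end{equation}
\end{theorem}

\begin{remark}[Range of $\beta$]
No non-resonance condition is assumed in these results of \cite{MRS}. They are written for $0<\beta<8+4\sqrt3$, where $q_\beta(\xi)>0$ for all real $\xi\geqslant1$. Let us explain why they hold for the $m$-fold solutions with any $\beta\in\cS_m$.

Choose a positive smooth function $\tilde q$ on $[0,\infty)$ which agrees with $q_\beta$ on $\N_m$ and for large $\xi$. Add to $H$ the quadratic form $\frac\gamma2\langle(\tilde q-q_\beta)(|D|)\eta,\eta\rangle$. This does not alter the equation on $\cX^s_m$. The paralinearization \cite[Theorem 4.2]{MRS} holds for all $\gamma$ and $\tb$. The added term changes only its part linear in $(\eta,\psi)$, where $q_\beta$ becomes $\tilde q$. The new frequency $(\frac\gamma2|\xi|\tilde q(|\xi|))^{1/2}$ is a positive even symbol which coincides with the old one for large $|\xi|$. Positivity, evenness and the expansion at infinity are the only properties of the frequency used in \cite[Sections 5 and 6]{MRS}, which therefore apply unchanged.

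For $m=1$ the modification affects no operator at all. Indeed, the Weyl quantization evaluates symbols at points of $\frac12\Z$, and for $0<\beta<15$ we have $q_\beta>0$ on $[1,\frac72]\cup[4,\infty)$. So we may take $\tilde q=q_\beta$ near that set.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:high}]
The bound \eqref{rough} follows from \eqref{W} and Gronwall's lemma. Let $Y'=Y/C_*$, with $C_*\geqslant1$ to be chosen. The first term in \eqref{W} is diagonal, so
\[
\norm{\Pi_{Y'}^\perp W(t)}_s\leqslant C\norm{u(0)}_s+C\int_0^t\big((Y')^{-\varrho}+\norm u_s^{N'}\big)\norm u_s\,\dd t'.
\]
Moreover,
\[
\norm{\Pi_{Y'}W}_s\leqslant\norm{B\Pi_Yu}_s+Y'\norm{B\Pi_Y^\perp u}_{s-1}\leqslant C_s\norm{\Pi_Yu}_s+C_sC_*^{-1}\norm u_s .
\]
We add these bounds and use $\norm u_s\leqslant C_s\norm W_s$. For $C_*$ large the last term is absorbed, and \eqref{high} follows.
\end{proof}

\section{Birkhoff normal form and energy estimates}\label{sec:BNF}

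\subsection{Normal form for the low frequencies}

For $s\geqslant0$ and $Y\geqslant1$ we use the truncated norms
\[
\norm v_{s,Y}^2\triangleq\sum_j\min(|j|,Y)^{2s}|v_j|^2 .
\]
Let $\mathcal V_\Lambda$ be the space spanned by the modes with $|j|\in\N_m\cap[1,\Lambda]$. The next statement is the classical Birkhoff normal form on $\mathcal V_\Lambda$. What matters for us is that the exponent $\nu$ does not depend on $s$.

\begin{proposition}\label{prop:BNF}
Let $M\geqslant3$ and $\tau>0$. There is $\nu\geqslant1$ such that, for every large $\Lambda$, there is an analytic symplectic map $v\mapsto z=\Phi(v)$, defined for $v\in\mathcal V_\Lambda$ with $\norm v_0\leqslant\Lambda^{-\nu}$, such that
\[
H(v)=H_2(z)+\cN(z)+\cR(z),
\]
and the following holds.
\begin{enumerate}
\item[(i)] $\cN$ is a real polynomial, and the sum of the moduli of its coefficients is at most $\Lambda^\nu$. Its monomials $z_{j_1}^{\varsigma_1}\cdots z_{j_d}^{\varsigma_d}$ satisfy $3\leqslant d\leqslant M$ and $|\sum_a\varsigma_a\lambda_{|j_a|}|<\Lambda^{-\tau}$.
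\item[(ii)] The operator $\dd\Phi(v)$ has norm at most $2$ for $\norm\cdot_0$. For all $s\geqslant0$ and $Y\geqslant1$,
\[
\norm{z-v}_{s,Y}\leqslant C_s\Lambda^\nu\norm v_0\norm v_{s,Y},\qquad
\norm{V_\cR(z)}_{s,Y}\leqslant C_s\Lambda^\nu\norm z_0^{M-1}\norm z_{s,Y},
\]
with $C_s$ independent of $\Lambda$ and $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We complexify $\mathcal V_\Lambda$ by treating $v_j^+$ and $v_j^-$ as independent. In this proof the exponents $C$ depend only on $M$ and $\tau$. Call a function, respectively a map, \emph{admissible} if it is translation invariant, respectively equivariant, and if it is holomorphic and bounded by $1$ on a ball $\norm v_0<\Lambda^{-C}$. The restriction of $H$ to $\mathcal V_\Lambda$ is admissible, by Lemma \ref{lem:analytic} and the bound $\norm v_3\leqslant\Lambda^3\norm v_0$.

\step{1}{Construction}
Suppose that an admissible real Hamiltonian with quadratic part $H_2$ has the form required in (i) in degrees less than $d$, where $3\leqslant d\leqslant M$. By Cauchy's estimates, its term $P_d$ of degree $d$ has coefficients bounded by $\Lambda^C$. Let $\cN_d$ collect the monomials of $P_d$ with $|\sum\varsigma_a\lambda_{|j_a|}|<\Lambda^{-\tau}$. By \eqref{bracket}, the equation
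\[
\{H_2,\chi\}+P_d=\cN_d
\]
has a real, translation invariant solution $\chi$, homogeneous of degree $d$, with coefficients bounded by $\Lambda^C$. There are at most $(4\Lambda)^d$ monomials, so $\norm{V_\chi(v)}_0\leqslant\Lambda^C\norm v_0^2$ on the unit ball. For $\rho\leqslant\frac14\Lambda^{-C}$, the flow of $\chi$ at times in $[-1,1]$ thus maps the ball of radius $\rho$ into the ball of radius $2\rho$.

Composing with the time-one flow gives an admissible Hamiltonian. Its terms of degree less than $d$ are unchanged, and its term of degree $d$ is $\cN_d$. After the step $d=M$ we obtain $\cN$ and $\cR$, and $\Phi$ is the inverse of the composition of the flows. After shrinking the radius, Cauchy's estimates give the bound on $\dd\Phi$. They also show that $\Phi-\mathrm{Id}$ and $V_\cR$ are admissible. These maps vanish at the origin to orders $2$ and $M$ respectively.

\step{2}{Tame bounds}
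Let $G=\sum_{d\geqslant d_0}G_d$ be the Taylor series of a map which is admissible on the ball of radius $\rho=\Lambda^{-C}$. Write
\[
G_d(v)_k=\sum G^{\varsigma_1\dots\varsigma_d}_{j_1\dots j_d,k}\,v_{j_1}^{\varsigma_1}\cdots v_{j_d}^{\varsigma_d},
\]
with symmetric coefficients. By Cauchy's estimates and polarization, these are bounded by $(C'/\rho)^d$, with $C'$ absolute. By equivariance they vanish unless $k=\sum\varsigma_aj_a$. In that case $\min(|k|,Y)^s\leqslant d^s\sum_a\min(|j_a|,Y)^s$. Young's inequality and the bound $\sum|v_j|\leqslant\sqrt{2\Lambda}\norm v_0$ give, on $\mathcal V_\Lambda$,
\[
\norm{G_d(v)}_{s,Y}\leqslant d^{s+1}(2C'/\rho)^d\big(\sqrt{2\Lambda}\,\norm v_0\big)^{d-1}\norm v_{s,Y}.
\]
We sum over $d\geqslant d_0$ on the ball where $(2C'/\rho)\sqrt{2\Lambda}\norm v_0\leqslant\frac12$. This proves (ii) for $\nu$ large, independently of $s$.
\end{proof}

\subsection{Energy estimates and proof of the main theorems}

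The two proofs share the following set-up.

\paragraph{Choice of the parameters}
Given $N$, let $M=2N+3$. For Theorem \ref{thm:all} take $\tau=1$. For Theorem \ref{thm:noloss} take $\tau$ from Proposition \ref{prop:weights}. Let $\nu$ be given by Proposition \ref{prop:BNF}, and set
\[
\delta\triangleq\frac1{2\nu},\qquad\Lambda\triangleq\eps^{-\delta},\qquad Y\triangleq\Lambda^{1/2},
\]
so that $\Lambda^\nu=\eps^{-1/2}$. Let $\sigma_0$ be given by Proposition \ref{prop:high} with $N'=2N+2$ and $\varrho=2(N+1)/\delta$. We take it large enough for the local theory as well. Increasing $\theta$ and $\sigma$ only strengthens \eqref{bounds}, so we assume
\begin{equation}\label{sigma}
\theta\geqslant\tfrac34,\qquad\sigma\geqslant\sigma_0,\qquad\delta\big(\tfrac\sigma2-4\big)\geqslant N+2 .
\end{equation}
We put $\zeta\triangleq\eps Y^{-\sigma}$, so that $\zeta\leqslant\eps^{N+3}$. The index $s\geqslant\sigma$ is chosen later, and $\eps$ is small in terms of all the other parameters.

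\paragraph{The bootstrap}
Let $u\in C^0([0,T];\dot H^s)$ be a solution with $\norm{u(0)}_s\leqslant C\eps$ and
\begin{equation}\label{boot}
T\leqslant\eps^{-N},\qquad\sup_{[0,T]}\norm{u(t)}_\sigma\leqslant\eps^\theta .
\end{equation}
We shall improve the last bound to $\frac12\eps^\theta$. Since \eqref{rough} keeps $\norm u_s$ bounded under \eqref{boot}, the local theory then extends the solution up to the time $\eps^{-N}$.

The conservation of $H$ and \eqref{complex} give $H_2(u(t))\leqslant C\eps^2+C\eps^{3\theta}$. Hence
\begin{equation}\label{energy}
\norm{u(t)}_{3/4}\leqslant C\eps,
\end{equation}
which is the first bound in \eqref{bounds}. Next, $Y^{-\varrho}=\eps^{N+1}$ and $\norm u_\sigma^{N'}\leqslant\eps^{N+1}$. So \eqref{high}, applied with the index $\sigma$, gives
\[
\norm{u(t)}_\sigma\leqslant C\eps+C\norm{\Pi_Yu(t)}_\sigma .
\]
Put $v=\Pi_\Lambda u$ and $z=\Phi(v)$, which is well defined by \eqref{energy}. By Proposition \ref{prop:BNF}(ii), the norms of $z$ and $v$ with index $0$, $\sigma$ or $s$, truncated or not, agree within a factor $2$. Thus $\norm z_0\leqslant C\eps$, $\norm{z(0)}_s\leqslant C\eps$, and
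\begin{equation}\label{reduce}
\norm{u(t)}_\sigma\leqslant C\eps+C\norm{z(t)}_{\sigma,Y}.
\end{equation}

The linear part of $V_H$ commutes with $\Pi_\Lambda$. Lemma \ref{lem:analytic} and \eqref{sigma} therefore give
\[
\norm{\dot v-\Pi_\Lambda V_H(v)}_0\leqslant C\Lambda\norm u_3\norm{\Pi_\Lambda^\perp u}_3\leqslant C\Lambda^{4-\sigma}\eps^{2\theta}\leqslant\tfrac12\eps^N\zeta .
\]
The field $\Pi_\Lambda V_H$ is the Hamiltonian vector field of the restriction of $H$ to $\mathcal V_\Lambda$. By Proposition \ref{prop:BNF}, for all $Y'\geqslant1$,
\begin{equation}\label{z}
\dot z=V_{H_2+\cN}(z)+V_\cR(z)+\mathsf e,\qquad\norm{\mathsf e}_0\leqslant\eps^N\zeta,\qquad\norm{V_\cR(z)}_{s,Y'}\leqslant\eps^{2N+1}\norm z_{s,Y'} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:noloss}]
Take $\theta=\frac34$ and $\sigma=s$, with $s$ large enough for \eqref{sigma}. Let $w$ be given by Proposition \ref{prop:weights}(ii), and put $a(t)=I_w(z(t))^{1/2}$. Then $a\asymp\norm z_{s,Y}$. By Proposition \ref{prop:weights}(i), every monomial of $\cN$ is exactly resonant. So $\{I_w,H_2+\cN\}=0$ by \eqref{bracket}. It follows from \eqref{z} that
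\[
\dot a\leqslant C\eps^{2N+1}a+CY^s\eps^N\zeta=C\eps^{2N+1}a+C\eps^{N+1}.
\]
Hence $a\leqslant C\eps$ on $[0,T]$. By \eqref{reduce}, $\norm{u(t)}_s\leqslant C\eps$. This closes the bootstrap and proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The remainder $\cR$ leaks through a single barrier by a fixed power of $\eps$, which is too much when $\sigma$ is large. We therefore use several nested barriers.

\step{1}{The barriers}
Let $\kappa$ be given by Proposition \ref{prop:barrier} and let $J=\lceil\delta\sigma/2\rceil$. Define
\[
X_0\triangleq\eps^{-\delta_0},\qquad X_i\triangleq X_{i-1}^{2\kappa}\quad(1\leqslant i\leqslant J).
\]
We choose first $\delta_0>0$ small and then $s_0\geqslant\sigma$ large, so that for $s\geqslant s_0$
\begin{equation}\label{choice}
X_J^\kappa\leqslant\Lambda,\qquad X_J^{\kappa\sigma}\leqslant\eps^{-(1-\theta)/2},\qquad X_0^{-s/2}\leqslant\zeta .
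\end{equation}
All these quantities are powers of $\eps$, so the choices do not depend on $\eps$. Call a mode $j$ \emph{outer} at level $i$ if $|j|\notin\cL_{X_i}$. Put
\[
a_i(t)\triangleq\Big(\sum_{|j|\notin\cL_{X_i}}|z_j(t)|^2\Big)^{1/2},\qquad A_i\triangleq\sup_{[0,T]}a_i,\qquad A_{-1}\triangleq\sup_{[0,T]}\norm z_0 .
\]
Then $A_i\leqslant C\eps$ for all $i$, and $a_i(0)\leqslant X_0^{-s}\norm{z(0)}_s\leqslant\zeta$.

\step{2}{The flux through one barrier}
We have $\{a_i^2,H_2\}=0$. Since $X_i^{-\kappa}\geqslant\Lambda^{-1}$, Propositions \ref{prop:barrier} and \ref{prop:BNF}(i) show that a monomial of $\cN$ containing an outer factor contains outer factors of both signs. If it has exactly two of them, or none, it commutes with $a_i^2$ by \eqref{bracket}. Every other monomial has at least three outer factors. Hence
\[
|\{a_i^2,\cN\}|\leqslant M\Lambda^\nu a_i^3=M\eps^{-1/2}a_i^3 .
\]
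Outer modes at level $i$ satisfy $|j|>X_i$. For $i\geqslant1$, all modes with $|j|>X_i^{1/2}=X_{i-1}^\kappa$ are outer at level $i-1$. By \eqref{z} and \eqref{choice}, for all $0\leqslant i\leqslant J$,
\begin{align*}
\norm{\Pi_{X_i}^\perp V_\cR(z)}_0&\leqslant\eps^{2N+1}X_i^{-s}\norm z_{s,X_i}\\
&\leqslant\eps^{2N+1}\Big(\norm{\Pi^\perp_{X_i^{1/2}}z}_0+X_i^{-s/2}\norm z_0\Big)\leqslant\eps^{2N+1}(A_{i-1}+\zeta).
\end{align*}
As long as $a_i\leqslant\eps^{N+1}$, we deduce from \eqref{z} that
\[
\dot a_i\leqslant\eps^Na_i+\eps^{2N+1}A_{i-1}+2\eps^N\zeta .
\]
Since $T\leqslant\eps^{-N}$, Gronwall's lemma gives
\begin{equation}\label{iterate}
a_i(t)\leqslant e\,\big(3\zeta+\eps^{N+1}A_{i-1}\big).
\end{equation}
The right-hand side is $O(\eps^{N+2})$. So the condition $a_i\leqslant\eps^{N+1}$ never fails, and \eqref{iterate} holds on all of $[0,T]$.

\step{3}{Conclusion}
Iterating \eqref{iterate}, we find $A_J\leqslant C(\zeta+\eps^{J+2})\leqslant C\zeta$. Since $\cL_{X_J}\subset[1,X_J^\kappa]$,
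\[
\norm z_{\sigma,Y}\leqslant X_J^{\kappa\sigma}\norm z_0+Y^\sigma A_J\leqslant C\eps^{(1+\theta)/2}.
\]
By \eqref{reduce}, $\norm{u(t)}_\sigma\leqslant C\eps^{(1+\theta)/2}\leqslant\frac12\eps^\theta$. This closes the bootstrap. Together with \eqref{energy}, it proves \eqref{bounds}.
\end{proof}

\end{document}
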